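\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact microcanonical ensembles]{Sharp localization in exact microcanonical ensembles with multiple constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uniform measure on a level set of several sums of unbounded observables. Nam proved that an excess in the last constraint localizes on one site, for thickened constraints, a special reference measure, and observables related by power laws. We treat the uniform measure with exact constraints. We compute the lower tail rate of the largest component, and we find a criterion for single-site localization at this rate, which is necessary and sufficient for generic constraint values under mild regularity. We also locate the first-order transition in the critical window and prove a central limit theorem for the condensate. Two counterexamples show that localization can fail under Nam's general assumption, and that it can fail for the thickened uniform measure even for polynomial observables.
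\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The microcanonical ensemble of a system with conserved quantities $\sum_j\phi_1(x_j),\dots,\sum_j\phi_k(x_j)$ is the Liouville measure on their joint level set. When the $\phi_i$ are unbounded and grow at different rates, there may be no Gibbs measure with the prescribed means. The bulk of the system then carries only part of the last quantity, and one asks where the rest goes. This question arises in the statistical approach to the nonlinear Schr\"odinger equation \cite{C1}.

The basic example is the uniform measure on
\begin{equation}\label{simplex}
\Big\{x\in(0,\infty)^n:\ \sum x_j=n,\ \sum x_j^2=(2+s)n\Big\},\qquad s>0 .
\end{equation}
Chatterjee \cite{C2} showed that a typical coordinate is asymptotically exponential, while one coordinate has size $\sqrt{sn}$.

\subsection{Previous works and our contributions}
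Nam \cite{Nam} developed a theory for general observables. (We use the theorem numbers of the arXiv version.) He identified the limit law of the bulk, and in his Theorem 2.7 he proved that the excess sits on a single site. That theorem has four limitations.
\begin{enumerate}
\item The constraints are thickened to width $\delta n$, and $n\to\infty$ before $\delta\to0$.
\item The measure is a particular conditioned product measure. As explained in \cite[Remark 2.6]{Nam}, the estimate does not transfer to the uniform measure.
\item Each $\phi_i\circ\phi_k^{-1}$ must be asymptotic to a power. An extension under unspecified technical conditions is indicated.
\item Only the sign of the lower tail rate is found.
\end{enumerate}

Later work concerns two constraints. Huveneers and Theil \cite{HT} treated a discrete version of \eqref{simplex}. Ottolini \cite{O} proved localization on a vanishing fraction of sites in allocation models. For \eqref{simplex}, Arezzo and Scardicchio \cite{AS} estimated the total area up to polynomial factors and bounded the area where two sites share the excess. In the physics literature, condensation under two constraints was analyzed in \cite{SEM}, and a first-order transition at excess $n^{2/3}$ was predicted in \cite{GILM}.

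For a single sum of Weibull-like variables, the competition between one large summand and a Gaussian deviation goes back to Nagaev \cite{Nag}; see also \cite{AGL,BKLP}. Jansen \cite{J} obtained large deviations for the conditioned order statistics, and \cite{GPT} treats tails of sums of random vectors. We borrow the method of truncation and tilting from this line of work.

We remove the four limitations. Our main tool is a variational principle for the whole set of large sites (Theorem \ref{var}), which needs no regular variation. It gives the exact lower tail rate (Theorem \ref{rate}), whose speed can exceed the one in \cite{Nam}.

The strongest statement one could hope for is that single-site localization always holds under Nam's standing assumption. This is false (Proposition \ref{split}). The relevant condition is strict subadditivity (Theorem \ref{crit}). We also describe the critical window (Theorem \ref{window}) and the fluctuations of the condensate (Theorem \ref{clt}).

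Our localization results assume condition (H) below. It is much weaker than the hypothesis of \cite[Theorem 2.7]{Nam}, but it excludes the case where $\phi_k$ has polynomial tails under the limit law. We do not treat that case.

\subsection{Organization of the paper}
Section \ref{s2} contains the statements. In Section \ref{s3} we prove the equivalence of ensembles and the variational principle, and in Section \ref{s4} we deduce the localization results. Examples and counterexamples are in Section \ref{s5}, and the local estimates are in the appendix. Positive constants $c,C$ may change from line to line and never depend on $n$ or on the width of the constraints.

\section{Main results}\label{s2}

Let $k\ge2$. We work under the assumption of \cite{Nam}, with (C3) required only at infinity.

\begin{assumption}\label{A1}
The functions $\phi_1,\dots,\phi_k:(0,\infty)\to(0,\infty)$ satisfy:

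(C1) each $\phi_i$ is $C^1$, strictly increasing and unbounded;

(C2) $\int_0^\infty e^{-c\phi_i}dx<\infty$ for all $c>0$;

(C3) for some $\kappa>1$, $\phi_i^\kappa<\phi_{i+1}$ for large $x$;

(C4) for some $C,M$, $C^{-1}\phi_i^{-M}<\phi_i'<C\phi_i^M$ for large $x$.
\end{assumption}

Put $\Phi=(\phi_1,\dots,\phi_k)$ and $S_n=\sum_{j\le n}\Phi(X_j)$, where the $X_j$ are the coordinates on $(0,\infty)^n$. For $b\in\R^k$ and $w>0$, let $\mu_n^{b,w}$ be the normalized Lebesgue measure on the shell
\[
C_n(b,w)=\{|S_n-b|_\infty\le w\}.
\]
The \emph{exact ensemble} $\mu_n^{b,0}$ is any weak limit point, on $[0,\infty)^n$, as $w\downarrow0$. For \eqref{simplex} it is the normalized surface measure. Very thin shells require a nondegeneracy condition:

\smallskip
(BD) \emph{For each $L$ there is $r$ such that the image under $S_r$ of Lebesgue measure on $(0,L]^r$ has a bounded density.}
\smallskip

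This holds for powers $\phi_i=x^{\alpha_i}$ and for observables analytic near $[0,\infty)$ (Lemma \ref{fourier}). Throughout, $\mu_n=\mu_n^{b_n,w_n}$ and $C_n=C_n(b_n,w_n)$, where
\begin{equation}\label{thin}
n^{-C}\le w_n\le1,\qquad\text{or}\qquad 0\le w_n\le 1\text{ and (BD) holds}.
\end{equation}

Fix $a\in\R^k$ and a probability measure $\nu=Z^{-1}e^{p\cdot\Phi}dx$ whose mean $\bar a=\int\Phi\,d\nu$ satisfies
\begin{equation}\label{gibbs}
\bar a_i=a_i\ \ (i<k),\qquad s:=a_k-\bar a_k\ge0,\qquad p_ks=0 .
\end{equation}
By \cite[Theorems 2.1 and 2.3]{Nam}, such a $\nu$ exists for every $a$ that is admissible in the sense of that paper. It maximizes the entropy subject to $\int\phi_i=a_i$ for $i<k$ and $\int\phi_k\le a_k$. Let $m$ be the largest index with $p_m\ne0$; then $p_m<0$. Let $M_n\ge M_n'$ be the two largest of the numbers $\phi_k(X_j)/n$, and let $L_n=\frac1n\sum\delta_{X_j}$.

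The first result extends Nam's equivalence of ensembles to exact constraints, in every phase.

\begin{theorem}\label{equiv}
Let $b_n/n\to a$. For every weak neighborhood $U$ of $\nu$ and every $\eps>0$ there is $c>0$ such that, for large $n$,
\[
\mu_n(L_n\notin U)+\mu_n(M_n+M_n'\ge s+\eps)\le e^{-cn}.
\]
In particular, the law of $(X_1,\dots,X_j)$ converges weakly to $\nu^{\otimes j}$ for each fixed $j$.
\end{theorem}

Thus nothing localizes when $s=0$. When $s>0$, the convergence $M_n\to s$ implies $M_n'\to0$, so it means localization on exactly one site.

From now on $m\le k-1$, which is automatic if $s>0$, and we assume

\smallskip
(H) \emph{$\phi_m(x)/\log\phi_k(x)\to\infty$ as $x\to\infty$.}
\smallskip

Then $\phi_k$ has all moments under $\nu$. Let $\Sigma$ be the covariance matrix of $\Phi$ under $\nu$; it is positive definite by (C3). Let $\tau_i^2$ be the squared distance in $L^2(\nu)$ from $\phi_i$ to the span of $1,\phi_1,\dots,\phi_{i-1}$. Let $\ell=(\ell_1,\dots,\ell_{k-1})$ be the coefficients of $\phi_1,\dots,\phi_{k-1}$ in the projection of $\phi_k$. Define
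\[
g_i=\phi_i\circ\phi_k^{-1},\qquad v_n=g_m(n)+\frac{g_{k-1}(n)^2}{n}.
\]
The generic case is $m=k-1$, which always holds when $k=2$. In that case $v_n\sim g_m(n)$. In the next two theorems we assume
\begin{equation}\label{centre}
s>0,\qquad\text{and either}\quad b_n=na,\quad\text{or}\quad m=k-1\text{ and }b_n/n\to a .
\end{equation}

\begin{theorem}\label{rate}
Assume \eqref{centre}, and let $g_m,g_{k-1}$ be regularly varying with indices $\gamma_m,\gamma_{k-1}\in(0,1)$. For $z>0$ put $T_\gamma(z)=\lfloor s/z\rfloor z^\gamma+(s-\lfloor s/z\rfloor z)^\gamma$ and
\[
\Psi_n(z)=|p_m|\,g_m(n)\,T_{\gamma_m}(z)+\frac{g_{k-1}(n)^2}{2\tau_{k-1}^2n}\,T_{\gamma_{k-1}}(z)^2 .
\]
Then for $0<z<s$,
\[
\log\mu_n(M_n\le z)=-(1+o(1))\big(\Psi_n(z)-\Psi_n(s)\big),
\]
and $\Psi_n(z)-\Psi_n(s)$ is of order $v_n$. In particular $M_n\to s$ in probability.
\end{theorem}

This covers all observables allowed in \cite[Theorem 2.7]{Nam}. The second term of $\Psi_n$ is the price paid by the bulk for the amount of $\phi_{k-1}$ that the large sites take from it. When $m<k-1$ it can dominate.

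We now drop regular variation. Call an increasing function $g$ \emph{asymptotically continuous} if $g(y')/g(y)\to1$ whenever $y\to\infty$ and $y'/y\to1$. Call it \emph{strictly subadditive at infinity} if
\begin{equation}\label{sub}
\liminf_{y\to\infty}\ \inf_{\eps\le t\le1-\eps}\frac{g(ty)+g((1-t)y)}{g(y)}>1\qquad\text{for all }\eps\in(0,\tfrac12).
\end{equation}
Regular variation with index in $[0,1)$ implies both properties. An example outside the scope of \cite[Theorem 2.7]{Nam} is $\Phi=(x,e^{\sqrt x})$.

\begin{theorem}\label{crit}
Assume \eqref{centre}, and consider the estimate
\begin{equation}\label{lower}
\limsup_{n\to\infty}\frac1{v_n}\log\mu_n(M_n<s-\eps)<0\qquad\text{for all }\eps>0 .
\end{equation}
\begin{enumerate}
\item[(i)] If $g_m$ and $g_{k-1}$ are asymptotically continuous and satisfy \eqref{sub}, then \eqref{lower} holds.
\item[(ii)] If $m=k-1$ and $g_m$ is asymptotically continuous, then \eqref{lower} holds if and only if $g_m$ satisfies \eqref{sub}.
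\item[(iii)] If $m=k-1$ and $b_n=na$, then with no further hypothesis $M_n\to s$ in probability along a subsequence.
\end{enumerate}
\end{theorem}

Part (iii) cannot be improved to the full sequence, by Proposition \ref{split}. In the generic case, the results pass to Nam's thick shells with any of his reference measures.

\begin{corollary}\label{thick}
Let $s>0$, $m=k-1$ and $q\in\R^k$. Replace $\mu_n$ by the probability measure with density proportional to $e^{q\cdot S_n}$ on $C_n(na,n\delta)$; the uniform measure is $q=0$. Then the conclusions of Theorems \ref{rate} and \ref{crit}(i) hold for any $\delta=\delta_n\to0$ with $n\delta_n\ge1$. They also hold in the limit $n\to\infty$ followed by $\delta\to0$.
\end{corollary}

For $m<k-1$ this corollary is false, even for $q=0$ and polynomial observables (Proposition \ref{thickfail}).

The next theorem describes the onset of localization.

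\begin{theorem}\label{window}
Let $m=k-1$, and let $g_m$ be regularly varying with index $\gamma\in(0,1)$. Let $r_n\to\infty$ solve $r_n^2=ng_m(r_n)$, and take $b_n=n\bar a+\zeta r_ne_k$ with $\zeta>0$. Put
\[
z_c=\big(2(1-\gamma)|p_m|\tau_k^2\big)^{1/(2-\gamma)},\qquad \zeta_c=\frac{2-\gamma}{2(1-\gamma)}\,z_c .
\]
If $\zeta<\zeta_c$, then $nM_n/r_n\to0$ in probability. If $\zeta>\zeta_c$, then $nM_n/r_n$ converges in probability to the larger root of $z+\gamma|p_m|\tau_k^2z^{\gamma-1}=\zeta$, and this root exceeds $z_c$. In both cases $nM_n'/r_n\to0$.
\end{theorem}

Finally, for intersections of $\ell^p$ spheres we find the fluctuations.

\begin{theorem}\label{clt}
Let $\phi_i=x^{\alpha_i}$ with $0<\alpha_1<\dots<\alpha_k$, and put $\gamma=\alpha_{k-1}/\alpha_k$. Let $s>0$, $b_n=na$ and $w_n\to0$. There are deterministic numbers
\begin{equation}\label{yn}
y_n=sn+\big(\ell_{k-1}s^\gamma+\gamma\tau_k^2p_{k-1}s^{\gamma-1}+o(1)\big)n^\gamma
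\end{equation}
such that $(nM_n-y_n)/\sqrt n$ converges in law to $N(0,\tau_k^2)$. With probability tending to one, all sites but the largest satisfy $\phi_m(X_j)\le C\log n$.
\end{theorem}

\section{Equivalence of ensembles and the variational principle}\label{s3}

It suffices to treat $w=w_n>0$. Indeed, if $w_n=0$, choose $w_n'>0$ so that the laws of $(X_j,\phi_k(X_j))_{j\le n}$ under the two ensembles are within L\'evy--Prokhorov distance $e^{-n}$. The sequence $w_n'$ satisfies \eqref{thin}, and none of the conclusions is affected by such a perturbation.

Let $\PP=\nu^{\otimes n}$. Its density varies by a bounded factor on $C_n$, so for every event $\cA$,
\begin{equation}\label{compare}
C^{-1}\,\PP(\cA\mid C_n)\le\mu_n(\cA)\le C\,\PP(\cA\mid C_n).
\end{equation}

\subsection{Proof of Theorem \ref{equiv}}
We first show that $\PP(C_n)\ge w^ke^{-o(n)}$. If $s=0$, this is Lemma \ref{low}(b). If $s>0$, then $p_k=0$. By (C3) and (C4), the event $\phi_k(X_1)\in[sn,sn+1]$ has probability at least $n^{-C}\exp(-Cn^{1/\kappa})$. On this event $b_n-\Phi(X_1)=(n-1)\bar a+o(n)$, and we apply Lemma \ref{low}(b) to the other sites.

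By \eqref{compare} and Lemma \ref{up}, it is now enough to show that the bad events, after deletion of $r$ bounded coordinates, have exponentially small probability under $\nu^{\otimes(n-r)}$. For $\{L_n\notin U\}$ this is Sanov's theorem. On $C_n\cap\{M_n+M_n'\ge s+\eps\}$, the remaining sites other than the two largest have $\phi_k$-sum at most $n(\bar a_k-\eps/2)$. A union bound over these two sites and Chernoff's bound for nonnegative variables apply. Convergence of the marginals follows from exchangeability \cite[Proposition 2.2]{Sz}. \qed

\subsection{Large deviations for the set of large sites}
Fix $\theta>0$ with $8\theta\le1-1/\kappa$. Call site $j$ \emph{large} if $\phi_k(X_j)>n^\theta$, and \emph{small} otherwise. A \emph{configuration} is a finite multiset $\xi\subset(n^\theta,\infty)$. Let $\xi_n$ be the configuration formed by the values $\phi_k(X_j)$ at the large sites. Put $G(y)=(g_1(y),\dots,g_{k-1}(y),y)$ and $Q(v)=v\cdot\Sigma^{-1}v$, and define
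\[
D(\xi)=b_n-n\bar a-\sum_{y\in\xi}(G(y)-\bar a),\qquad
\cE_n(\xi)=|p_m|\sum_{y\in\xi}g_m(y)+\frac{Q(D(\xi))}{2n}.
\]
We call $\cE_n(\xi)$ the \emph{energy} of $\xi$, and we set $\cE_n^*=\inf_\xi\cE_n(\xi)$. Write $\xi'\approx\xi$ if $\xi'$ is obtained by moving each point of $\xi$ by at most $1/n$.

\begin{theorem}\label{var}
Let $|b_n|=O(n)$. Let $u_n$ satisfy $u_n/\log n\to\infty$, $u_n=O(n^{1-8\theta})$ and $\cE_n^*=O(u_n)$. Then, uniformly for bounded $\lambda\ge0$,
\begin{align}
\mu_n\big(\cE_n(\xi_n)\ge\cE_n^*+\lambda u_n\big)&\le e^{-(\lambda-o(1))u_n},\label{varup}\\
\mu_n(\xi_n\approx\xi)&\ge e^{-(\lambda+o(1))u_n}\qquad\text{whenever }\cE_n(\xi)\le\cE_n^*+\lambda u_n.\label{varlow}
\end{align}
The parameter $p$ may depend on $n$, provided it stays in a compact subset of $\{p_m<0,\ p_{m+1}=\dots=p_k=0\}$.
\end{theorem}

\begin{proof}
We prove that, for $0<u=O(n^{1-8\theta})$ and for $\cE_n(\xi)=O(n^{1-8\theta})$,
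\begin{align}
\PP\big(C_n\cap\{\cE_n(\xi_n)\ge u\}\big)&\le n^Cw^ke^{-(1-o(1))u},\label{U}\\
\PP\big(C_n\cap\{\xi_n\approx\xi\}\big)&\ge n^{-C}w^ke^{-(1+o(1))\cE_n(\xi)}.\label{L}
\end{align}
Together these give $\PP(C_n)=w^ke^{-\cE_n^*+o(u_n)}$, and the theorem then follows from \eqref{compare}.

\emph{Step 1. Truncation.} By (C3), $p\cdot\Phi\sim p_m\phi_m$ at infinity. By (H) and (C2), for all $\eta,K>0$,
\begin{equation}\label{tail}
\int_{\phi_k>n^\theta}\phi_k^2\,e^{-\eta\phi_m}dx=O(n^{-K}).
\end{equation}
For $|t|\le n^{-2\theta}$ define
\[
\Lambda(t)=\log\int_{\phi_k\le n^\theta}e^{t\cdot(\Phi-\bar a)}d\nu,\qquad
d\rho_t=\mathbf 1_{\{\phi_k\le n^\theta\}}e^{t\cdot(\Phi-\bar a)-\Lambda(t)}d\nu .
\]
On small sites $t\cdot(\Phi-\bar a)=O(n^{-\theta})$. Hence $\Lambda(0)$ and $\nabla\Lambda(0)$ are $O(n^{-2})$, and $\nabla^2\Lambda(t)=\Sigma+o(1)$ uniformly in $t$. So for $N\sim n$ and $|D|=O(n^{1-4\theta})$, the equation $N\nabla\Lambda(t)=D$ has a unique solution. It depends continuously on $D$ and satisfies
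\begin{equation}\label{tilt}
t=(\Sigma^{-1}+o(1))\frac Dn+O(n^{-2}),\qquad t\cdot D-N\Lambda(t)=(1+o(1))\frac{Q(D)}{2n}+O(1).
\end{equation}
All these estimates are uniform in $p$ on the stated compact sets.

\emph{Step 2. Proof of \eqref{U}.} Delete $r$ bounded coordinates as in Lemma \ref{up}. For the remaining sites put
\[
V=|p_m|\sum_{\text{large}}\phi_m(X_j),\qquad T=\sum_{\text{small}}(\Phi(X_j)-\bar a).
\]
On $C_n$ we have $T=D(\xi_n)+O(1)$ and $|T|=O(n)$. The event in \eqref{U} therefore implies
\begin{equation}\label{event}
|T|\le Cn,\qquad V+\frac{Q(T)}{2n}\ge u-C .
\end{equation}
Fix $\eta\in(0,1)$. For $|t|\le n^{-2\theta}$, \eqref{tail} and Step 1 give
\begin{equation}\label{mgf}
\int e^{(1-\eta)V+t\cdot T}d\nu^{\otimes(n-r)}=\big(e^{\Lambda(t)}+O(n^{-2})\big)^{n-r}\le Ce^{(1+o(1))n\,t\cdot\Sigma t/2}.
\end{equation}

Given an outcome satisfying \eqref{event}, let $\beta\in(0,1]$ be maximal with $\beta^2Q(T)/(2n)\le u$. Let $t$ be a point of $n^{-1}\mathbb Z^k$ nearest to $\beta\Sigma^{-1}T/n$. Then $n\,t\cdot\Sigma t\le2u+C$, so $|t|=O(n^{-4\theta})$. Moreover
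\[
t\cdot T-\frac n2\,t\cdot\Sigma t\ge(2\beta-\beta^2)\frac{Q(T)}{2n}-C\ge\min\Big(u,\frac{Q(T)}{2n}\Big)-C .
\]
Consequently $(1-\eta)V+t\cdot T-\frac n2t\cdot\Sigma t\ge(1-\eta)u-C$.

There are at most $n^k$ possible values of $t$. By \eqref{mgf} and Markov's inequality, \eqref{event} has probability at most $Cn^ke^{-(1-\eta-o(1))u}$. Letting $\eta\to0$ slowly and applying Lemma \ref{up} gives \eqref{U}.

\emph{Step 3. Proof of \eqref{L}.} Let $\xi=\{y_1,\dots,y_l\}$, $N=n-l$ and $D=D(\xi)$. The bound on the energy gives $l=o(n)$ and $|D|=O(n^{1-4\theta})$, and hence $y_j=O(n)$.

We require $\phi_k(X_j)\in[y_j,y_j+n^{-2M-2}]$ for $j\le l$. By (C4), this forces $\Phi(X_j)=G(y_j)+O(n^{-2})$, and it confines $X_j$ to an interval of length at least $n^{-C}$. The probability for site $j$ is therefore at least
\[
n^{-C}e^{-(1+o(1))|p_m|g_m(y_j)}=e^{-(1+o(1))|p_m|g_m(y_j)},
\]
because $g_m(n^\theta)/\log n\to\infty$ by (H).

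Given these sites, we need the other $N$ sites to be small, with sum in a cube of half-width $w$ centered at $N\bar a+D+o(1)$. Take $t$ as in \eqref{tilt}. Under $\rho_t^{\otimes N}$ the sum has mean $N\bar a+D$, so by Lemma \ref{low}(a) the cube has probability at least $cn^{-k/2}w^k$. On this event $d\nu^{\otimes N}/d\rho_t^{\otimes N}=\exp(N\Lambda(t)-t\cdot D+o(1))$. Now \eqref{tilt} yields \eqref{L}.
\end{proof}

\section{Localization}\label{s4}

\subsection{The energy of a macroscopic condensate}
Assume \eqref{centre}. Suppose that $m=k-1$. The map $(p_i)_{i<k}\mapsto(\bar a_i)_{i<k}$ has a positive definite Jacobian. We may thus replace $p$ by a sequence $p^{(n)}\to p$ for which $n\bar a_i=b_{n,i}$ for all $i<k$; this does not change $\mu_n$. So in both cases of \eqref{centre} we have $b_n-n\bar a=ns_ne_k$ with $s_n\to s$. Note that $v_n/\log n\to\infty$ and $v_n\le2n^{1/\kappa}\le2n^{1-8\theta}$.

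Write $D'=(D_1,\dots,D_{k-1})$, and define
\begin{gather*}
A(\xi)=\sum_{y\in\xi}g_m(y),\qquad B(\xi)=\sum_{y\in\xi}g_{k-1}(y),\\
F_n=|p_m|A+\frac{B^2}{2\tau_{k-1}^2n},\qquad R=D_k-\ell\cdot D' .
\end{gather*}
By (C3), $D_{k-1}=-(1+o(1))B$ and $D_i=o(B)$ for $i<k-1$, uniformly in $\xi$. We have $Q(D)=Q'(D')+R^2/\tau_k^2$, where $Q'$ is given by the inverse covariance matrix of $\phi_1,\dots,\phi_{k-1}$. The last diagonal entry of that matrix is $\tau_{k-1}^{-2}$. Therefore
\begin{equation}\label{reduced}
\cE_n(\xi)=(1+o(1))F_n(\xi)+\frac{R(\xi)^2}{2\tau_k^2n}\qquad\text{uniformly in }\xi .
\end{equation}

\begin{lemma}\label{tune}
(a) If $\cE_n(\xi)=o(n)$, then $|D(\xi)|=o(n)$ and $\sum_{y\in\xi}y=(s+o(1))n$.

(b) If $|D(\xi)|=o(n)$ and $\xi$ has a point of size at least $cn$, then this point can be moved by $o(n)$ so that $R=0$. In particular, for fixed $z_1,\dots,z_l>0$ with sum $s$, there are configurations $\xi=\{(z_j+o(1))n\}_{j\le l}$ with $\cE_n(\xi)\sim F_n(\xi)$.
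\end{lemma}

\begin{proof}
For (a), use $|D|^2\le Cn\cE_n$ and $D_k=ns_n-(1+o(1))\sum y$. For (b), note that $R=o(n)$ at the start. Moving the point by $h$, with $|h|\le cn/2$, changes $R$ by $-h+O(n^{1/\kappa})$. Apply the intermediate value theorem.
\end{proof}

An asymptotically continuous increasing function satisfies $g(\lambda y)\asymp g(y)$ for each fixed $\lambda>0$. So if $g_m$ and $g_{k-1}$ are asymptotically continuous, then $\cE_n^*=O(v_n)$, and Theorem \ref{var} applies with $u_n=v_n$.

We will also use Potter's bound \cite[Theorem 1.5.6]{BGT}. If $g$ is regularly varying with index $\gamma\in(0,1)$, then for small $\eta>0$ and all large $y,r$,
\begin{equation}\label{potter}
g(y)\ge(1-\eta)\,g(r)\,h(y/r),\qquad h(z)=\min(z^{\gamma-\eta},z^{\gamma+\eta}).
\end{equation}
The function $h$ is concave and $h(0)=0$. Hence, if $0\le z_j\le z$ and $\sum z_j=Z$,
\begin{equation}\label{concave}
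\sum_jh(z_j)\ge\lfloor Z/z\rfloor h(z)+h\big(Z-\lfloor Z/z\rfloor z\big)\ge Z\,h(z)/z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{rate}]
Fix $z>0$, and let $\xi$ have energy $O(v_n)$ and $\max\xi\le zn$. Lemma \ref{tune}(a), together with \eqref{potter} and \eqref{concave} as $\eta\to0$, gives
\[
A\ge(T_{\gamma_m}(z)-o(1))g_m(n),\qquad B\ge(T_{\gamma_{k-1}}(z)-o(1))g_{k-1}(n).
\]
By \eqref{reduced}, $\cE_n(\xi)\ge\Psi_n(z)-o(v_n)$.

Conversely, for $z'<z$, split $s$ into $\lfloor s/z'\rfloor$ parts equal to $z'$ and a remainder. Lemma \ref{tune}(b) gives a configuration with maximum at most $(z'+o(1))n$ and energy $\Psi_n(z')+o(v_n)$. The functions $T_\gamma$ are continuous, so we may let $z'\uparrow z$.

Since $T_\gamma(z)=s^\gamma$ for $z\ge s$, the choice $z=2s$ shows that $\cE_n^*=\Psi_n(s)+o(v_n)$. For $z<s$, Theorem \ref{var} now gives
\[
\log\mu_n(M_n\le z)=-\Psi_n(z)+\Psi_n(s)+o(v_n).
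\]
Finally, $T_\gamma(z)>s^\gamma$ for $z<s$, so $\Psi_n(z)-\Psi_n(s)\asymp v_n$. The convergence $M_n\to s$ follows with Theorem \ref{equiv}.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{crit}]
(i) Let $\cE_n(\xi)\le\cE_n^*+v_n$ and $\max\xi\le(s-\eps)n$. By \eqref{varup}, it suffices to show that $\cE_n(\xi)\ge\cE_n^*+cv_n$.

Let $g$ be $g_m$ or $g_{k-1}$. Taking $t=1/2$ in \eqref{sub} gives $\beta\in(0,1)$ with $g(y)\le2^\beta g(y/2)$ for large $y$. Iterating, we get $g(y)\ge\frac12(y/n)^\beta g(n)$ for $n^\theta<y\le n$. Thus for $\eta\in(0,1)$,
\[
\sum_{y\in\xi,\ y\le\eta n}\frac yn\le2\eta^{1-\beta}\sum_{y\in\xi}\frac{g(y)}{g(n)} .
\]
Since $F_n(\xi)=O(v_n)$, for each $n$ we have $A\le Cg_m(n)$ or $B\le Cg_{k-1}(n)$, according to which term of $v_n$ is larger. So for a small fixed $\eta$, the points not exceeding $\eta n$ have sum at most $\eps n/2$. By Lemma \ref{tune}(a), $\xi$ then has two points larger than $\eta n$.

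Replace these two points by their sum. By \eqref{sub}, $A$ decreases by at least $cg_m(n)$ and $B$ by at least $cg_{k-1}(n)$. So $F_n$ decreases by at least $cv_n$, while $D$ changes by $o(n)$. Next, use Lemma \ref{tune}(b) to make $R=0$. By asymptotic continuity, this changes $F_n$ by $o(v_n)$. By \eqref{reduced}, the new configuration has energy at most $\cE_n(\xi)-cv_n+o(v_n)$, as required.

(ii) Write $g=g_m$, so that $v_n\sim g(n)$. Sufficiency is (i). Assume \eqref{lower}, and fix $\eps\in(0,s)$. With probability tending to one, both $M_n\ge s-\eps$ and $\cE_n(\xi_n)\le\cE_n^*+\eps v_n$. Hence $\cE_n^*\ge|p_m|g((s-\eps)n)-\eps v_n$ for large $n$. Letting $\eps\to0$, we obtain
\[
\cE_n^*\ge(1-o(1))|p_m|g(sn).
\]
Suppose that \eqref{sub} fails. By compactness and asymptotic continuity, there are $t\in(0,1)$ and a subsequence along which
\[
g(tsn)+g((1-t)sn)\le(1+o(1))g(sn).
\]
Lemma \ref{tune}(b), applied to $(ts,(1-t)s)$, gives configurations of energy at most $\cE_n^*+o(v_n)$ whose maximum is $(\max(t,1-t)s+o(1))n$. By \eqref{varlow}, this contradicts \eqref{lower}.

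(iii) Write $g=g_m$ and take $\beta\in(1/\kappa,1)$, so that $g(y)/y^\beta\to0$. Fix a large $y_0$. There are arbitrarily large $Y$ at which $g(y)/y^\beta$ attains its minimum over $[y_0,Y]$; this is the classical device of P\'olya peaks. For such $Y$ take $n=\lfloor Y/s\rfloor$ and $u_n=g(Y)$. The configuration $\{sn\}$ shows that $\cE_n^*\le(1+o(1))|p_m|u_n$.

If $\cE_n(\xi)=O(u_n)$ and $\max\xi\le(1-\eps)Y$, then by Lemma \ref{tune}(a),
\[
A(\xi)\ge u_n\sum_{y\in\xi}(y/Y)^\beta\ge(1-o(1))(1-\eps)^{\beta-1}u_n .
\]
Since $(1-\eps)^{\beta-1}>1$, \eqref{varup} and Theorem \ref{equiv} give $M_n\to s$ along these $n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thick}]
Up to null sets, $C_n(na,n\delta_n)$ is a disjoint union of shells $C_n(b,w)$ with $w\in[\frac12,1]$ and $|b/n-a|_\infty\le\delta_n$. On each of them, $e^{q\cdot S_n}$ is constant up to a bounded factor. The theorems hold for every sequence of such shells, and hence uniformly over them. They therefore hold for the mixture.

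If a conclusion failed in the iterated limit, a diagonal choice would give a sequence $\delta_n\to0$, with $n\delta_n\ge1$, along which it fails.
\end{proof}

\subsection{The critical window}

\begin{proof}[Proof of Theorem \ref{window}]
Put $u_n=g_m(r_n)=r_n^2/n$. Then $\sqrt n\le r_n=o(n)$ and $u_n=o(r_n)$. Let $\xi$ have energy $O(u_n)$, and put $Z=\sum_{y\in\xi}y/r_n$. We have $D'=O(u_n)$ and $D_k=(\zeta-(1+o(1))Z)r_n$. Since $|D|=O(r_n)$, $Z$ is bounded. As $(\Sigma^{-1})_{kk}=\tau_k^{-2}$,
\[
\frac{\cE_n(\xi)}{u_n}=|p_m|\frac{A(\xi)}{u_n}+\frac{(\zeta-Z)^2}{2\tau_k^2}+o(1).
\]
By \eqref{potter} and \eqref{concave}, $A/u_n\ge Z^\gamma-o(1)$. If moreover $\max\xi\le(Z-\eps)r_n$, then
\[
A/u_n\ge Z(Z-\eps/2)^{\gamma-1}-o(1)\ge Z^\gamma+c,
\]
where $c$ depends on $\eps$. Define
\[
f(z)=|p_m|z^\gamma+\frac{(\zeta-z)^2}{2\tau_k^2},\qquad z\ge0 .
\]
The configurations $\emptyset$ and $\{zr_n\}$ show that $\cE_n^*/u_n\to\min f$. By \eqref{varup}, with probability tending to one, $Z$ is close to a minimizer of $f$ and $\max\xi_n/r_n$ is close to $Z$. In particular $nM_n'/r_n\to0$.

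It remains to minimize $f$. We have
\[
f(z)-f(0)=\frac z{\tau_k^2}\Big(|p_m|\tau_k^2z^{\gamma-1}+\frac z2-\zeta\Big),
\]
and $|p_m|\tau_k^2z^{\gamma-1}+z/2$ has minimum $\zeta_c$, attained at $z_c$. So $0$ is the unique minimizer when $\zeta<\zeta_c$. When $\zeta>\zeta_c$ the minimizer is positive. Since $f'$ is strictly convex, it is the larger zero of $f'$. This zero increases with $\zeta$ and equals $z_c$ at $\zeta_c$.
\end{proof}

\subsection{Fluctuations of the condensate}

\begin{proof}[Proof of Theorem \ref{clt}]
Here $g_i(y)=y^{\gamma_i}$ with $\gamma_i=\alpha_i/\alpha_k$, and $v_n=n^{\gamma_m}+n^{2\gamma-1}$. Let $N=n-1$.

\emph{Step 1. A tilt that makes the condensate stationary.} Fix $K$. For $|y-sn|\le Kn^\gamma$,
\[
D(\{y\})=(sn-y)e_k-(sn)^\gamma e_{k-1}+o(n^\gamma).
\]
Let $t(y)$ solve $N\nabla\Lambda(t)=D(\{y\})$, and put $W_t(y)=-(p+t)\cdot G(y)$. By \eqref{tilt} and the identity $(\Sigma^{-1}D)_k=R/\tau_k^2$, the derivative in $y$ at fixed $t$ satisfies
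\[
W'_{t(y)}(y)=-\gamma p_{k-1}(sn)^{\gamma-1}+\frac{y-sn-\ell_{k-1}(sn)^\gamma}{\tau_k^2n}+o(n^{\gamma-1}).
\]
For large $K$ this continuous function changes sign. It therefore has a zero $y_n$, and $y_n$ satisfies \eqref{yn}. Fix $t=t(y_n)$, $W=W_t$, $\rho=\rho_t$ and $a_\rho=\int\Phi\,d\rho$. Then $b_n=Na_\rho+G(y_n)$.

We have $|t|=O(n^{\gamma-1})$, and $W'(y_n)=0$ gives $t_k=O(v_n/n)$. If $m<k-1$, then $t_k=o(n^{\gamma-1})$. In that case the first $k-1$ rows of $\Sigma t=D(\{y_n\})/n+o(n^{\gamma-1})$ give $t_{k-1}\sim-s^\gamma n^{\gamma-1}/\tau_{k-1}^2<0$. If $m=k-1$, then $n^{\gamma-1}y^\gamma=o(y^{\gamma_m})$. In both cases, for small $\eta>0$ and $n^\theta<y\le\eta n$,
\begin{equation}\label{W1}
W(y)\ge2c\big(y^{\gamma_m}+n^{\gamma-1}y^\gamma\big)-Cv_n\frac yn\ge cy^{\gamma_m}+(c\eta^{\gamma-1}-C)v_n\frac yn ,
\end{equation}
with $c,C$ independent of $\eta$. Also $|W''|\le Cv_n/n^2$ on $[sn/2,2sn]$, so
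\begin{equation}\label{W2}
|W(y)-W(y_n)|\le Cv_n(y-y_n)^2/n^2\qquad\text{for }|y-y_n|\le\eta n .
\end{equation}

\emph{Step 2. There is no second large site.} By symmetry, we may assume that site $1$ is the largest. Put $y=\phi_k(X_1)$, and let $y^{(1)},\dots,y^{(l)}$ be the other points of $\xi_n$. By Theorems \ref{rate} and \ref{var} and Lemma \ref{tune}(a), we may restrict to the event
\[
|y-y_n|\le\eta n,\qquad\sum_jy^{(j)}\le\eta n,\qquad|D(\xi_n)|\le n^{1-7\theta/2}.
\]

Since $w\to0$, we may replace Lebesgue measure on $C_n$ by $e^{(p+t)\cdot S_n}dx$. Let $f_{N'}$ be the density of the centered sum of $N'$ copies of $\Phi(X)$ with $X\sim\rho$, averaged over cubes of half-width $w$. Up to a factor independent of $l$, the large sites have density
\begin{equation}\label{weight}
\binom Nl\pi(y)e^{-W(y)}\prod_{j\le l}\frac{\pi(y^{(j)})e^{-W(y^{(j)})}}{Z_t}\ f_{N-l}(z).
\end{equation}
Here $\pi=(\phi_k^{-1})'$, $Z_t=\int_{\phi_k\le n^\theta}e^{(p+t)\cdot\Phi}dx\to Z$, and
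\[
z=G(y_n)-G(y)-\sum_j\big(G(y^{(j)})-a_\rho\big)=D(\xi_n)-(N-l)(a_\rho-\bar a).
\]
On our event $l=o(n)$ and $|z|\le2n^{1-7\theta/2}$. So Lemma \ref{fourier}(b) gives $f_{N-l}(z)\le Cn^{-k/2}e^{-c|z|^2/n}$.

The last coordinate of $z$ shows that $|y-y_n|\le|z|+\sum y^{(j)}$. By \eqref{W2},
\[
W(y_n)-W(y)\le o(|z|^2/n)+C\eta\,v_n\sum_jy^{(j)}/n .
\]
The first term is absorbed by the Gaussian bound. For small $\eta$, the second is absorbed by \eqref{W1}. The terms with $l\ge1$ therefore have total mass at most
\[
n^Ce^{-W(y_n)}\sum_{l\ge1}\Big(Cn\int_{n^\theta}^\infty\pi(y)e^{-cy^{\gamma_m}}dy\Big)^l .
\]
This is $e^{-W(y_n)}$ times a quantity smaller than every power of $n$.

\emph{Step 3. One large site.} Let $l=0$ and $y=y_n+u\sqrt n$. Then $|z|\ge|u|\sqrt n$, and $z/\sqrt n\to-ue_k$ for fixed $u$. Divide \eqref{weight} by $\pi(y_n)e^{-W(y_n)}n^{-k/2}$. By \eqref{W2} and Lemma \ref{fourier}(b), the result converges to a positive multiple of $e^{-u^2/(2\tau_k^2)}$, and it is bounded by $Ce^{-cu^2}$. Thus the term $l=0$ has mass at least $n^{-C}e^{-W(y_n)}$ and dominates the others. The central limit theorem follows by dominated convergence.

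Finally, fix also the value $x$ of a small site. This replaces $f_N(z)$ by $f_{N-1}(z-\Phi(x)+a_\rho)\,d\rho(x)$. Since $|\Phi(x)|=O(\sqrt n)$, the Gaussian bound persists. So on the event $l=0$, the law of $X_2$ is at most $C\rho\le C'\nu$. As $n\,\nu(\phi_m>C\log n)\to0$ for large $C$, a union bound finishes the proof.
\end{proof}

\section{Examples}\label{s5}

\subsection{Two constraints: simplex and sphere}
For \eqref{simplex}, $\nu$ is the standard exponential law, $\gamma=1/2$, $\ell_1=4$ and $\tau_2^2=4$. Theorems \ref{rate} and \ref{clt} give, for $0<z<s$,
\[
\frac{\log\mu_n(M_n\le z)}{\sqrt n}\to\sqrt s-T_{1/2}(z),\qquad
\max_jX_j-\sqrt{sn}\ \Rightarrow\ N\Big(2-\frac1s,\ \frac1s\Big).
\]
At $z=s/2$ the rate is $(\sqrt2-1)\sqrt s$, the bottleneck exponent of \cite{AS}. The shift $2-1/s$ appears in a heuristic computation in that paper.

If $\sum x_j^2=2n+\zeta n^{2/3}$, then by Theorem \ref{window} the limit of $n^{-2/3}\max X_j^2$ jumps from $0$ to $2^{4/3}$ at $\zeta_c=3\cdot2^{1/3}$. This proves the transition predicted in \cite{GILM}. The threshold computed there uses the variance $20$ of $X^2$. Under the exact constraint on $\sum x_j$, this must be replaced by $\tau_2^2=4$.

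\subsection{Three constraints: a new speed}
Let $\nu$ be the standard exponential law, so that $m=1$. For $\Phi=(x,x^2,x^3)$ and $a=(1,2,6+s)$, both terms of $\Psi_n$ contribute:
\[
-n^{-1/3}\log\mu_n(M_n\le z)\to T_{1/3}(z)-s^{1/3}+\tfrac18\big(T_{2/3}(z)^2-s^{4/3}\big).
\]
For $\Phi=(x,x^4,x^5)$ and $a=(1,24,120+s)$, the speed is $n^{3/5}$. The speed in \cite[Theorem 2.7]{Nam}, for the thickened product measure, is $n^{1/5}$.

\subsection{Localization can fail under Assumption \ref{A1}}

\begin{proposition}\label{split}
Let $\phi_2(x)=e+x$ and $\phi_1=g\circ\phi_2$, where $g(y)=y^{0.7+0.25\sin\log\log y}$. Then Assumption \ref{A1}, (BD) and (H) hold. For every $a$ with $s>0$, and $b_n=na$, we have $M_n\to s$ in probability along one subsequence and $M_n\to0$ along another.
\end{proposition}

\begin{proof}
We have $y^{0.45}\le g(y)\le y^{0.95}$ and
\[
\frac{yg'(y)}{g(y)}=0.7+\frac{\sqrt2}4\cos\Big(\log\log y-\frac\pi4\Big)\in[0.34,1.06].
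\]
Both observables are analytic near $[0,\infty)$. The hypotheses follow, and Theorem \ref{crit}(iii) provides the first subsequence.

Now let $n=\lfloor\exp\exp(\pi/4+2\pi j)\rfloor$. For large $j$, we have $yg'/g\ge1.04$ on $[n^{0.85},n^{1.1}]$. Let $\xi$ consist of $l=\lfloor n^{0.1}\rfloor$ points equal to $sn/l$. Then
\[
A(\xi)\le l^{-0.04}g(sn),\qquad|D(\xi)|\le C(A(\xi)+l).
\]
Hence $\cE_n^*=o(g(n))$. On the other hand, a configuration with a point of size at least $\eps n$ has energy at least $|p_1|g(\eps n)\ge cg(n)$. Apply \eqref{varup} with $u_n=g(n)$.
\end{proof}

\subsection{Localization can fail for the thickened uniform measure}

\begin{proposition}\label{thickfail}
Let $\Phi=(x,x^2,x^3,x^4)$. There is $a$ with $s>0$ such that, for every small fixed $\delta>0$, $M_n\to0$ in probability under the uniform measure on $C_n(na,n\delta)$.
\end{proposition}

For the same $a$, the exact ensemble has $M_n\to s$, by Theorem \ref{rate}.

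\begin{proof}
Let $\nu$ be proportional to $e^{-x/L-(x/L)^2}dx$, and let $a=\bar a+se_4$ with $s>0$. For $L=1$, write the monic orthogonal cubic of $\nu$ as $x^3-c_1x^2+c_2x-c_3$. Its zeros are positive, so $c_2>0$. For general $L$, the projection of $x^3$ onto the quadratics is $Lc_1x^2-L^2c_2x+L^3c_3$. Fix $L$ with $Lc_1-L^2c_2<-1$.

Let $\nu'\propto e^{p_1'x+p_2'x^2}dx$ have first two moments $a_1+\delta$ and $a_2+\delta$, and let $a'$ be its moment vector. In this exponential family, the derivatives of the third moment with respect to the first two are the coefficients of the projection. So for small $\delta$,
\[
a_3'=a_3+(Lc_1-L^2c_2)\delta+o(\delta)<a_3-\delta,\qquad a_4'<a_4 .
\]
The point $v=(a_1+\delta,a_2+\delta,a_3-\delta,a_4+\delta)$ is admissible. Let $\nu_q=Z_q^{-1}e^{q\cdot\Phi}dx$ be the measure associated with $v$ as in \eqref{gibbs}.

We claim that $q_1,q_2,q_4<0<q_3$. Since $\nu_q\ne\nu'$, the relative entropies satisfy
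\[
0<H(\nu_q|\nu')+H(\nu'|\nu_q)=q_3(v_3-a_3')+q_4\Big(\int x^4d\nu_q-a_4'\Big).
\]
If $q_4=0$, this gives $q_3>0$, which contradicts integrability. Hence $q_4<0$ and $\int\Phi\,d\nu_q=v$, and then $q_3>0$.

The maximal entropy is a finite concave function of the constraint vector near $a$, so it is continuous there. Hence $H(\nu_q|\nu)\to0$ as $\delta\to0$. By Pinsker's inequality, the densities converge in $L^1$. Their logarithms are polynomials of degree at most four, so $q\to p$. This gives $q_1,q_2<0$ for small $\delta$, and the claim is proved.

Because of these signs, $q\cdot S_n\ge nq\cdot v$ on $C_n(na,n\delta)$. Thus Lebesgue measure on this set is at most $Z_q^ne^{-nq\cdot v}\nu_q^{\otimes n}$. Lemma \ref{low}(b), applied to a unit cube at the corner $nv$, shows that the volume of the set is at least $Z_q^ne^{-nq\cdot v-o(n)}$. So the uniform measure is at most $e^{o(n)}\nu_q^{\otimes n}$. Since $q_4<0$, we have $\nu_q^{\otimes n}(M_n>\eps)\le e^{-cn}$.
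\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{low}
There is a compact set $K\subset(0,\infty)$ with the following property. Let $\rho$ be a probability measure with $\rho\ge c_0\,dx$ on $K$, and consider $S_N$ under $\rho^{\otimes N}$ for large $N$.

(a) If $\int|\Phi|^2d\rho\le C_0$, then the law of $S_N$ is at least $cN^{-k/2}$ times Lebesgue measure on the ball of radius $\sqrt N$ about its mean. The constants depend on $\rho$ only through $c_0$ and $C_0$.

(b) If $\rho$ is fixed and $\int|\Phi|d\rho<\infty$, then the law of $S_N$ is at least $e^{-o(N)}$ times Lebesgue measure on any ball of radius $o(N)$ about its mean.
\end{lemma}

\begin{proof}
By (C1) and (C3), the functions $\phi_i'$ are linearly independent. So $\det(\phi_i'(x_j))\neq0$ for some $x_1,\dots,x_k$. Let $K$ be a compact neighborhood of these points. By the inverse function theorem, the law of $S_k$ dominates $\beta$ times the uniform law on a fixed cube, where $\beta\in(0,1)$ depends only on $c_0$.

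Group the sites into blocks of size $k$ and split each block according to this mixture. This gives $S_N=Y+U_J$, where $J$ is binomial with parameters $\lfloor N/k\rfloor$ and $\beta$. Given $(J,Y)$, the vector $U_J$ is a sum of $J$ independent uniform vectors on a centered cube $[-h,h]^k$. In particular $Y=\mathbb E[S_N|J,Y]$.

In case (a), Jensen's and Chebyshev's inequalities show that, with probability at least $1/2$, we have $J\ge\beta N/(2k)$ and $|Y-\mathbb ES_N|\le C\sqrt N$. By the local limit theorem for uniform variables, $U_J$ then has density at least $cN^{-k/2}$ on the ball of radius $(C+1)\sqrt N$.

In case (b), the law of large numbers in $L^1$ gives $|Y-\mathbb ES_N|=o(N)$ in probability. Each coordinate of $U_J$ has a symmetric log-concave density. This density is at least $cJ^{-1/2}$ at $0$. Restricting all summands to $[0,h]$ shows that it is at least $c2^{-J}J^{-1/2}$ at $Jh/2$. By log-concavity it is at least $e^{-o(N)}$ at distance $o(N)$ from $0$.
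\end{proof}

\begin{lemma}\label{up}
Let $|b_n|=O(n)$, and let $w=w_n>0$ satisfy \eqref{thin}. There are $r\ge0$ and $L,C$ with the following property. Let $\cA\subset C_n$. Suppose that $\cA'\subset(0,\infty)^{n-r}$ contains every vector obtained from a point of $\cA$ by deleting $r$ coordinates lying in $(0,L]$. Then
\[
\PP(\cA)\le n^Cw^k\,\nu^{\otimes(n-r)}(\cA').
\]
\end{lemma}

\begin{proof}
If $w\ge n^{-C}$, take $r=0$. Otherwise, choose $L$ so that on $C_n$ at least half of the coordinates lie in $(0,L]$, and take $r$ from (BD). There are at most $n^r$ ways to choose the deleted sites. Fix the other sites. The deleted sites must lie in $(0,L]$ and have their sum in a cube of side $2w$. Since $\nu$ has a bounded density on $(0,L]$, (BD) bounds the probability of this by $Cw^k$.
\end{proof}

\begin{lemma}\label{fourier}
(a) Condition (BD) holds if $\phi_i=x^{\alpha_i}$, or if all $\phi_i$ are analytic near $[0,\infty)$.

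(b) Let $\phi_i=x^{\alpha_i}$ and $m\le k-1$. Let $f$ be the density of $S_N-\mathbb ES_N$ under $\rho_t^{\otimes N}$, where $n/2\le N\le n$ and $|t|\le n^{-2\theta}$. Then $N^{k/2}f(\sqrt N\,\cdot)$ converges to the $N(0,\Sigma)$ density, uniformly in its argument and in $N,t$. If $|t|=o(n^{-2\theta})$, then also
\[
f(z)\le Cn^{-k/2}e^{-c|z|^2/n}\qquad\text{for }|z|\le n^{1-3\theta}.
\]
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is analytic near a compact interval. For $\omega\ne0$, the function $\omega\cdot\Phi$ is nonconstant, so at each point one of its derivatives is nonzero. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} and compactness then give
\[
\Big|\int_Ie^{i\omega\cdot\Phi}dx\Big|\le C|\omega|^{-c}
\]
for all subintervals $I$. For powers, we apply this on $[1,2]$ and rescale. For intervals $I\subset[2^j,2^{j+1}]$ with $j\in\mathbb Z$, we get
\begin{equation}\label{vdc}
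\Big|\int_Ie^{i\omega\cdot\Phi}dx\Big|\le C2^j\big(|\omega|\min(1,2^{j\alpha_k})\big)^{-c}.
\end{equation}
We may decrease $c$ so that $c\alpha_k<1$, and then sum over $j$. In both cases, a high power of $\int_0^Le^{i\omega\cdot\Phi}dx$ is integrable in $\omega$. Fourier inversion proves (a).

For (b), the density of $\rho_t$ is at most $C\exp(-cx^{\alpha_m})$, and it has at most $k+1$ intervals of monotonicity. By \eqref{vdc} and the second mean value theorem, $|\int e^{i\omega\cdot\Phi}d\rho_t|\le C|\omega|^{-c}$ uniformly in $n,t$. Moreover $\rho_t\to\nu$ in total variation. Hence these characteristic functions are uniformly bounded away from $1$ in modulus outside any neighborhood of $0$. The third moments of $\Phi$ are bounded, and the covariances tend to $\Sigma$. The usual Fourier proof of the local limit theorem therefore applies uniformly. In particular $f\le Cn^{-k/2}$ for all $|t|\le n^{-2\theta}$.

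Finally, put $t'=t+\beta z/n$ and change the measure from $\rho_t$ to $\rho_{t'}$. The last bound gives
\[
f(z)\le Cn^{-k/2}\exp\Big(N\big[\Lambda(t')-\Lambda(t)-(t'-t)\cdot\nabla\Lambda(t)\big]-(t'-t)\cdot z\Big).
\]
The exponent is at most $(C\beta^2-\beta)|z|^2/n$, and we take $\beta$ small.
\end{proof}

\end{document}
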